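\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\dn}{\mathfrak d}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\FF}{F}
\DeclareMathOperator{\UU}{U}
\DeclareMathOperator{\ZZ}{Z}
\DeclareMathOperator{\Betti}{Betti}
\DeclareMathOperator{\nc}{nc}

\title[Cyclotomic exponents beyond chains]{Cyclotomic exponents of numerical semigroups beyond chains of Betti elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

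\begin{document}

\begin{abstract}
Ciolan, Garc\'ia-S\'anchez, Herrera-Poyatos and Moree proved that the cyclotomic exponent of a Betti element is its number of $R$-classes minus one, provided that the Betti elements below it form a chain. We give a necessary and sufficient condition for this formula to hold at and below a given element. We deduce that the chain may be replaced by any ordered set in which each element is incomparable with at most one other, and that ``one'' is optimal. We also prove new cases, in every embedding dimension, of the conjecture that cyclotomic numerical semigroups are complete intersections. It holds if the non-trivial exponents are supported on a forest or on at most three integers, if every cyclotomic factor of the semigroup polynomial has an index with at most two prime divisors, and if that polynomial has at most three irreducible factors.
\end{abstract}

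\maketitle

\section{Introduction}

Let $S$ be a \emph{numerical semigroup}, that is, a cofinite subset of $\N=\{0,1,2,\ldots\}$ that contains $0$ and is closed under addition. We write $A$ for its set of minimal generators, $\mathrm e(S)=|A|$ for its \emph{embedding dimension}, and $\FF(S)=\max(\Z\setminus S)$ for its \emph{Frobenius number}. The elements of $\N\setminus S$ are the \emph{gaps}. The notation $s\le_S t$ means that $t-s\in S$.

The \emph{Hilbert series} $\HH_S(x)=\sum_{s\in S}x^s$ and the \emph{semigroup polynomial} $\PP_S(x)=(1-x)\HH_S(x)$ determine unique integers $e_j$ with
\[
\PP_S(x)=\prod_{j\ge1}(1-x^j)^{e_j}.
\]
They form the \emph{cyclotomic exponent sequence} of $S$, introduced in \cite{CGM}. Whenever we discuss this sequence we assume that $S\neq\N$. Then $e_1=1$, $e_j=0$ at every other gap, and $e_a=-1$ for $a\in A$ \cite[Theorem 1.1]{CGHM}. What remains to be understood is the sequence on $S^*=S\setminus(A\cup\{0\})$, and its support
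\[
\E(S)=\{s\in S^*: e_s\ne0\}.
\]

Let $\dn(s)$ be the number of factorizations of $s$ and $\nc(\nabla_s)$ its number of $R$-classes (see Section~\ref{sec:pre}). The main theorem of Ciolan, Garc\'ia-S\'anchez, Herrera-Poyatos and Moree \cite[Theorem 1.2]{CGHM} establishes the formula
\begin{equation}\label{eq:main}
e_s=\nc(\nabla_s)-1
\end{equation}
for those Betti elements $s$ below which the Betti elements form a chain. The values at the other Betti elements are left as a problem in \cite[Section 7.1]{CGHM}.

Our first result says exactly how far \eqref{eq:main} persists. List the Betti elements as $b_1,\ldots,b_r$, each $b$ being repeated $\nc(\nabla_b)-1$ times, and put
\[
\nu(s)=\#\{\alpha\in\N^r:\alpha_1b_1+\cdots+\alpha_rb_r\le_S s\}.
\]

\begin{theorem}\label{thm:count}
For every $s\in S^*$ the following hold.
\begin{enumerate}[{\rm a)}]
\item We have $\dn(s)\le\nu(s)$, with equality if and only if \eqref{eq:main} holds at every $t\in S^*$ with $t\le_S s$.
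\item If \eqref{eq:main} holds at every $t\in S^*$ with $t<_S s$, then $e_s=\nc(\nabla_s)-1-(\nu(s)-\dn(s))$.
\item If the relations of degree $<_S s$ in a minimal presentation of $S$ are linearly independent, then $\dn(s)=\nu(s)$.
\end{enumerate}
\end{theorem}

From this we derive a criterion that involves only the order. For an ordered set $X$ and $x\in X$, write ${\downarrow}x=\{y\in X:y\le x\}$, and set
\[
\UU_k(X)=\{x\in X:\text{each element of ${\downarrow}x$ is incomparable with at most $k$ elements of ${\downarrow}x$}\}.
\]
Subsets of $S$ are always ordered by $\le_S$. With $\UU_0$ in place of $\UU_1$, the first sentence of the next theorem is \cite[Theorem 1.2]{CGHM}.

\begin{theorem}\label{thm:U1}
We have $\UU_1(\Betti(S))=\UU_1(\E(S))$, and \eqref{eq:main} holds on this set. In general, neither of the sets $\UU_2(\Betti(S))$ and $\UU_2(\E(S))$ contains the other.
\end{theorem}

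It is shown in \cite[Corollary 7.6]{CGHM} that $S$ is a complete intersection if both $\Betti(S)$ and $\E(S)$ are \emph{forests}, meaning that they coincide with their $\UU_0$. The same conclusion is reached there for $|\E(S)|=1$, and the case $|\E(S)|=2$ is posed as an open problem. We solve this problem and remove the hypothesis on $\Betti(S)$.

\begin{theorem}\label{thm:ci}
The semigroup $S$ is a complete intersection if and only if $e_s\ge\nc(\nabla_s)-1$ for every $s\in S^*$ such that $s\le_S d$ for some $d\in\E(S)$. In particular, $S$ is a complete intersection if $\E(S)=\UU_1(\E(S))$. This applies whenever $\E(S)$ is a forest, and whenever $|\E(S)|\le3$.
\end{theorem}

The semigroup $S$ is \emph{cyclotomic} if $\E(S)$ is finite or, equivalently, if $\PP_S$ is a product of cyclotomic polynomials $\Phi_d$. Theorem~\ref{thm:ci} bears on the following conjecture of Ciolan, Garc\'ia-S\'anchez and Moree.

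\begin{conjecture}[{\cite[Conjecture 1]{CGM}}]\label{con}
Every cyclotomic numerical semigroup is a complete intersection.
\end{conjecture}

The conjecture holds for $\mathrm e(S)\le3$ \cite{CGM}, and it was recently proved for $\mathrm e(S)=4$ by Xing \cite{Xing} and, independently, by Niederdrenk \cite{Nied}. Borz\`i, Herrera-Poyatos and Moree \cite{BHM} proved it when the \emph{polynomial length} $\ell(S)$, the number of irreducible factors of $\PP_S$ counted with multiplicity, is at most two. An analogue for Koszul algebras is due to Borz\`i and D'Al\`i \cite{BD}. We show that two stronger forms of the hypothesis do characterize complete intersections.

\begin{theorem}\label{thm:binary}
For a numerical semigroup $S$ the following are equivalent:
\begin{enumerate}[{\rm a)}]
\item $S$ is a complete intersection;
\item $\HH_S$ is the Hilbert series of some positively graded complete intersection $\C$-algebra;
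\item $\PP_S$ is a product of polynomials $\PP_{\langle a,b\rangle}(x^k)$, with $a,b\ge2$ coprime and $k\ge1$.
\end{enumerate}
\end{theorem}

For general graded algebras the Hilbert series does not detect complete intersections, see \cite[Section 3]{Stanley}.

\begin{theorem}\label{thm:cases}
A cyclotomic numerical semigroup $S$ is a complete intersection if
\begin{enumerate}[{\rm a)}]
\item every $d$ with $\Phi_d\mid\PP_S$ has at most two distinct prime divisors, or
\item $\ell(S)\le3$.
\end{enumerate}
\end{theorem}

We do not settle Conjecture~\ref{con}. Our results impose no hypothesis on the embedding dimension, and they neither use nor imply the theorem of Xing and Niederdrenk.

Section~\ref{sec:pre} fixes the notation. Theorems~\ref{thm:count}, \ref{thm:U1}, \ref{thm:ci} and~\ref{thm:binary} are proved in Sections~\ref{sec:count}, \ref{sec:betti}, \ref{sec:ci} and~\ref{sec:binary}, respectively. Section~\ref{sec:app} contains the proof of Theorem~\ref{thm:cases}, an answer to a further question from \cite{CGHM}, and two open questions.

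\section{Preliminaries}\label{sec:pre}

\subsection{Factorizations and Betti elements \cite{RG}}

The \emph{degree} of $z\in\N^A$ is $\sum_{a\in A}z_aa$. The vectors of degree $s$ are the \emph{factorizations} of $s$, and they form the set $\ZZ(s)$. We say that $z$ \emph{uses} $a$ if $z_a>0$. The graph $\nabla_s$ on $\ZZ(s)$ joins two factorizations if they use a common generator. Its components are the \emph{$R$-classes} of $s$, and $s\in\Betti(S)$ if there are at least two of them. The set of generators used by the members of an $R$-class will be called a \emph{part} of $s$. The parts of $s$ partition $\{a\in A:a\le_S s\}$.

A \emph{minimal presentation} consists, for each Betti element $b$, of $\nc(\nabla_b)-1$ pairs of factorizations of $b$ that link the $R$-classes of $b$ into a tree. We fix one, say $(z_i,z_i')$ for $1\le i\le r$, where $z_i,z_i'\in\ZZ(b_i)$. We call $v_i=z_i-z_i'\in\Z^A$ a \emph{relation of degree $b_i$}.

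A \emph{move of degree $t$} replaces a factorization $w+y$ by $w+y'$, where $w\in\N^A$ and $y,y'\in\ZZ(t)$. The following facts are standard; for b), compare \cite[Lemma 3.12]{GH}.

\begin{lemma}\label{lem:moves}
Let $s\in S$.
\begin{enumerate}[{\rm a)}]
\item Any two factorizations of $s$ are joined by moves whose degrees are Betti elements $\le_S s$. Within one $R$-class, Betti elements $<_S s$ suffice.
\item If $t\in S\setminus\{0\}$ and $t<_S s$, then all generators $a\le_S t$ lie in a single part of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove a) by induction on $s$. If two factorizations both use $a$, remove $a$ from each and apply the statement to $s-a$. This deals with a single $R$-class. If there are several, then $s$ is a Betti element and a move of degree $s$ is allowed. For b), fix $w\in\ZZ(s-t)$. Since $w\ne0$, the set $w+\ZZ(t)$ lies in one $R$-class of $s$.
\end{proof}

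\subsection{Complete intersections \cite{Delorme,Herzog,RG}}

Let $\C[S]\subseteq\C[x]$ be the span of the $x^s$ with $s\in S$, and let $Q=\C[X_a:a\in A]$ with $\deg X_a=a$. The binomials $f_i=X^{z_i}-X^{z_i'}$ minimally generate the kernel $I$ of the map $Q\to\C[S]$, $X_a\mapsto x^a$. The semigroup $S$ is a \emph{complete intersection} if $r=\mathrm e(S)-1$, that is, if the ring $\C[S]$ is a complete intersection. In that case $S$ is \emph{symmetric}: $\FF(S)-n\in S$ for every integer $n\notin S$.

Let $a_1\in S_2$ and $a_2\in S_1$ be coprime positive integers that are not minimal generators of the respective numerical semigroups. Then $S=a_1S_1+a_2S_2$ is called a \emph{gluing}, and
\begin{equation}\label{eq:glue}
\PP_S(x)=\PP_{\langle a_1,a_2\rangle}(x)\PP_{S_1}(x^{a_1})\PP_{S_2}(x^{a_2}),\qquad
\PP_{\langle a,b\rangle}(x)=\frac{(1-x)(1-x^{ab})}{(1-x^a)(1-x^b)}.
\end{equation}
Its set of Betti elements is $\{a_1a_2\}\cup a_1\Betti(S_1)\cup a_2\Betti(S_2)$. By Delorme's theorem, $S\ne\N$ is a complete intersection if and only if it is a gluing of two complete intersections. Complete intersections satisfy \eqref{eq:main} on all of $S^*$. These facts are collected in \cite[Section 2.4]{CGHM}.

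\subsection{Cyclotomic exponents \cite{CGM,CGHM}}

The values of $e_j$ at gaps and generators give
\begin{equation}\label{eq:H}
\HH_S(x)=\frac{\prod_{d\in\E(S)}(1-x^d)^{e_d}}{\prod_{a\in A}(1-x^a)}
\qquad\text{and}\qquad \sum_{j\in\N\setminus S}e_j=1.
\end{equation}
The only pole of $\HH_S$ in $\C$ is $x=1$. Suppose that $\HH_S=\prod_i(1-x^{d_i})/\prod_j(1-x^{a_j})$ with finitely many factors. Looking at a primitive $g$th root of unity, we find that
\begin{equation}\label{eq:regular}
\#\{i:g\mid d_i\}\ge\#\{j:g\mid a_j\}\qquad\text{for every }g>1.
\end{equation}
This is the regularity condition from the theory of weighted complete intersections \cite{PST}.

\section{Cyclotomic exponent sequences and denumerants}\label{sec:count}

In this section we prove Theorem~\ref{thm:count}. Put $\gamma_t=\nc(\nabla_t)-1-e_t$ for $t\in S^*$, and $\gamma_t=0$ for $t\in A\cup\{0\}$. We have $\sum_s\nu(s)x^s=\HH_S(x)/\prod_i(1-x^{b_i})$ and $\sum_s\dn(s)x^s=1/\prod_{a\in A}(1-x^a)$. Hence \eqref{eq:H} yields
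\[
\sum_{s\in S}\nu(s)x^s=\Big(\sum_{s\in S}\dn(s)x^s\Big)\prod_{t\in S^*}(1-x^t)^{-\gamma_t}.
\]
All the series here are supported on $S$, so only the factors with $t\le_S s$ affect the coefficient of $x^s$. Therefore
\begin{equation}\label{eq:gamma}
\nu(s)-\dn(s)=\gamma_s\qquad\text{if $\gamma_t=0$ for all $t\in S$ with $t<_S s$.}
\end{equation}

We interpret the left-hand side through the map used to define quasi-regular sequences \cite[Section 1.1]{BH}. Call $s\in S$ \emph{independent} if the relations $v_i$ with $b_i\le_S s$ are linearly independent.

\begin{lemma}\label{lem:kernel}
If $t,s\in S$ and $t\le_S s$, then $0\le\nu(t)-\dn(t)\le\nu(s)-\dn(s)$. If $s$ is independent, then $\nu(s)=\dn(s)$.
\end{lemma}

\begin{proof}
Give $Y_i$ degree $b_i$, and consider the graded surjection of $\C[S]$-algebras
\[
\psi\colon\C[S][Y_1,\ldots,Y_r]\longrightarrow\bigoplus_{k\ge0}I^k/I^{k+1},\qquad Y_i\longmapsto f_i+I^2.
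\]
In degree $s$ the source has dimension $\nu(s)$, and the target has dimension $\dim Q_s=\dn(s)$. Thus $\nu(s)-\dn(s)=\dim(\ker\psi)_s$. The source is a domain, so multiplication by $x^{s-t}$ embeds $(\ker\psi)_t$ in $(\ker\psi)_s$. This proves the inequalities.

Now let $s$ be independent. The kernel is also graded by the total degree $k$ in the $Y_i$. An element of its $(s,k)$-component amounts to scalars $\lambda_\alpha$ with
\[
\sum_{|\alpha|=k}\lambda_\alpha M_\alpha f_1^{\alpha_1}\cdots f_r^{\alpha_r}\in I^{k+1},
\]
where $\sum_i\alpha_ib_i\le_S s$ and $M_\alpha$ is a monomial of degree $s-\sum_i\alpha_ib_i$. Expand around the point $(1,\ldots,1)$. There $M_\alpha$ takes the value $1$, the binomial $f_i$ vanishes with linear term $L_i=\sum_a(v_i)_a(X_a-1)$, and the elements of $I^{k+1}$ vanish to order at least $k+1$. The terms of order $k$ give $\sum\lambda_\alpha L_1^{\alpha_1}\cdots L_r^{\alpha_r}=0$. The $L_i$ that occur are linearly independent, so every $\lambda_\alpha$ is zero.
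\end{proof}

\begin{lemma}\label{lem:top}
If the relations of degree $<_S s$ are linearly independent, then $s$ is independent.
\end{lemma}

\begin{proof}
Let $A_1,\ldots,A_k$ be the parts of $s$, and map $z\in\Z^A$ to $\big(\sum_{a\in A_j}z_aa\big)_{1\le j\le k}$. By Lemma~\ref{lem:moves}b), this linear map kills the relations of degree $<_S s$. It sends the relations of degree $s$ to $s$ times the signed incidence vectors of the edges of a tree on $\{1,\ldots,k\}$, and these are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Part b) is \eqref{eq:gamma}, and c) follows from Lemmas~\ref{lem:kernel} and~\ref{lem:top}. The inequality in a) is contained in Lemma~\ref{lem:kernel}. If $\gamma_t=0$ for all $t\le_S s$, then $\nu(s)=\dn(s)$ by \eqref{eq:gamma}. Otherwise, take the least $t\le_S s$ with $\gamma_t\ne0$. By \eqref{eq:gamma} and Lemma~\ref{lem:kernel}, we get $0<\nu(t)-\dn(t)\le\nu(s)-\dn(s)$.
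\end{proof}

\section{Incomparable Betti elements}\label{sec:betti}

Call an ordered set \emph{thin} if each of its elements is incomparable with at most one other. Subsets of thin sets are thin. For chains, the next proposition follows from Lemma~\ref{lem:top} by induction. The work lies in handling two maximal elements.

\begin{proposition}\label{prop:thin}
Let $s\in S$. If $\{b\in\Betti(S):b<_S s\}$ is thin, then $s$ is independent.
\end{proposition}

\begin{proof}
Let $s$ be the least counterexample, and let $X=\{b\in\Betti(S):b<_S s\}$. By Lemma~\ref{lem:top}, the relations with degree in $X$ are dependent. Every $t\in S$ with $t<_S s$ is independent, so no such $t$ is an upper bound of $X$. As $X$ is thin, it therefore has exactly two maximal elements $b,b'$, and each element of $X_0=X\setminus\{b,b'\}$ lies below both. Put $u=s-b$ and $u'=s-b'$. Since $s-a$ is not an upper bound of $X$,
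\begin{equation}\label{eq:coprime}
\text{no $a\in A$ satisfies both $a\le_S u$ and $a\le_S u'$.}
\end{equation}

\textsc{Step 1: an invariant.} Let $A_1,A_2,\ldots$ be the parts of $b$, and let $A_0$ consist of the remaining generators. Define $A'_0,A_1',\ldots$ in the same way for $b'$. To $z\in\Z^A$ attach the matrix $\overline z$ with entries
\[
\overline z_{ij}=\sum_{a\in A_i\cap A'_j}z_aa.
\]
By Lemma~\ref{lem:moves}b), a move with degree in $X_0$ takes place inside a single set $A_i\cap A'_j$, so it does not change $\overline z$. By Lemma~\ref{lem:moves}a), all factorizations in the $i$th $R$-class of $b$ thus have the same matrix $M_i$. Its entries are non-negative and sum to $b$, and its non-zero entries are exactly those in the positions $(i,j)$ with $A_i\cap A'_j\neq\emptyset$. In the same way, the $j$th $R$-class of $b'$ gives a matrix $M'_j$ supported on column $j$.

\textsc{Step 2: two generators.} A linear dependence among the relations with degree in $X$ must involve a relation of degree $b$, because $b'$ is independent. Passing to matrices, we obtain
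\[
\sum_{i\ge1}\lambda_iM_i=\sum_{j\ge1}\lambda'_jM'_j,\qquad\sum_{i\ge 1}\lambda_i=0,
\]
with rational coefficients and not all $\lambda_i$ zero. Set $\lambda_0=\lambda'_0=0$. Comparing entries, we see that $\lambda_i$ and $\lambda'_j$ have the same sign whenever $A_i\cap A_j'\ne\emptyset$. After renumbering the parts, we may therefore assume that $\lambda_1,\lambda_1'>0>\lambda_2,\lambda_2'$ and that there are generators
\begin{equation}\label{eq:cells}
a_1\in A_1\cap A_1',\quad a_2\in A_2\cap A'_2,\qquad\text{while}\quad A_1\cap A_2'=A_2\cap A_1'=\emptyset.
\end{equation}
For $i=1,2$, choose $y_i\in\ZZ(b)$ and $y'_i\in\ZZ(b')$ that use $a_i$.

We claim that $a_1\le_S u'$ or $a_2\le_S u'$. Suppose not, and take $w\in\ZZ(u)$ and $w'\in\ZZ(u')$. Removing $a_i$ from $w+y_i$ and from $w'+y_i'$ gives two factorizations of $s-a_i$. Since $b'\not\le_S s-a_i$, they are joined by moves with degrees in $X_0\cup\{b\}$. Hence $\overline w+M_i-\overline{w'}-M_i'$ is an integer combination of $M_1,M_2,\ldots$, for $i=1,2$. Subtracting, we get $M_1'-M_2'=\sum_i\alpha_iM_i$ with $\alpha_i\in\Z$. Adding up the positive entries on each side shows that $b'$ is a multiple of $b$. This is impossible, as $b$ and $b'$ are incomparable, and the claim follows.

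In the same way, $a_1\le_S u$ or $a_2\le_S u$. By \eqref{eq:coprime} and the symmetry of \eqref{eq:cells}, we may assume that $a_1\le_S u$ and $a_2\le_S u'$.

\textsc{Step 3: the contradiction.} Choose $w\in\ZZ(u)$ using $a_1$, and $w'\in\ZZ(u')$ using $a_2$. Each of the factorizations $w+y_2$ and $w'+y_1'$ uses both $a_1$ and $a_2$. By \eqref{eq:coprime}, the element $s-a_1-a_2$ lies above neither $b$ nor $b'$. So these two factorizations are joined by moves with degrees in $X_0$, and
\[
\overline w+M_2=\overline{w'}+M'_1.
\]
Sum the entries in column $1$. By \eqref{eq:cells}, $M_2$ contributes nothing, whence $\sum_{a\in A_1'}w_aa=b'+\sum_{a\in A_1'}w'_aa$. Thus $b'\le_S u$, and equivalently $b\le_S u'$. As $a_1$ lies below both $b$ and $b'$, this contradicts \eqref{eq:coprime}.
\end{proof}

\begin{corollary}\label{cor:thin}
Let $s\in S$. Suppose that $\{b\in\Betti(S):b<_S s\}$ or $\{d\in\E(S):d<_S s\}$ is thin. Then \eqref{eq:main} holds at every $t\in S^*$ with $t\le_S s$.
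\end{corollary}

\begin{proof}
Otherwise, let $t\le_S s$ be least with $\gamma_t\ne0$. Strictly below $t$ the sets $\Betti(S)$ and $\E(S)$ coincide. Under either hypothesis, then, the Betti elements $<_S t$ form a thin set. Proposition~\ref{prop:thin} and Theorem~\ref{thm:count} give $\gamma_t=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:U1}]
Let $s$ belong to $\UU_1(\Betti(S))$ or to $\UU_1(\E(S))$. By Corollary~\ref{cor:thin}, formula \eqref{eq:main} holds at and below $s$. So $\Betti(S)$ and $\E(S)$ have the same elements $\le_S s$, and $s$ belongs to both sets.

The Betti elements of $\langle3,5,7\rangle$ are $10,12,14$. The four smallest elements of $\E(\langle3,5,7\rangle)$ are $10,12,14,17$, and $e_{17}=-1$ (here $\nu(17)=4$ and $\dn(17)=3$). So $17$ lies in $\UU_2(\E(\langle3,5,7\rangle))$ and is not a Betti element. The gluing $S=2\langle3,5,7\rangle+17\N$ has Betti elements $20,24,28,34$, and \eqref{eq:glue} gives $e_{34}=1-1=0$. So $34\in\UU_2(\Betti(S))\setminus\E(S)$.
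\end{proof}

\begin{example}
For $S=\langle10,15,16,17,19\rangle$, the only Betti element not covered by \cite[Theorem 1.2]{CGHM} is $57$. The Betti elements strictly below it are $30$ and $32$, so Theorem~\ref{thm:U1} applies. The parts of $57$ are $\{19\}$ and $\{10,15,16,17\}$, and hence $e_{57}=1$.
\end{example}

\begin{example}
One cannot replace ``thin'' by ``a union of two chains''. The complete intersection $T=\langle12,16,18,27\rangle$ has Betti elements $36,48,54$ and Frobenius number $65$. Let $S=T\cup\{65\}$, so that $\HH_S=\HH_T\cdot(1+x^{65}/\HH_T)$. Expanding, we find $e_{81}=e_{92}=1$ and $e_{108}=-1$, so \eqref{eq:main} fails at $108$. Yet the elements of $\E(S)$ strictly below $108$ are covered by the chains $36<_S48<_S92$ and $54<_S81$.
\end{example}

\section{A criterion for complete intersections}\label{sec:ci}

The hypothesis of Theorem~\ref{thm:ci} says nothing about Betti elements that lie below no element of $\E(S)$, so we cannot simply count relations. Instead, we glue sets of generators together for as long as possible. We then show that, unless $S$ is a complete intersection, the unused elements of $\E(S)$ allow us to write $\FF(S)$ as an element of $S$.

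For $J\subseteq A$ and $b\in\E(S)$, let $o_J(b)$ be the number of parts of $b$ contained in $J$. Note that $o_J(b)>0$ implies $b\in\langle J\rangle$. Given a non-empty $J\subseteq A$ and a finitely supported function $m\colon\E(S)\to\N$, put
\[
g=\gcd J,\qquad\delta=\sum_{b\in\E(S)}m(b)\,b-\sum_{a\in J}a.
\]
We call $(J,m)$ a \emph{block} if
\begin{enumerate}[(B1)]
\item $\sum_bm(b)=|J|-1$;
\item $m(b)<o_J(b)$ whenever $m(b)>0$;
\item every multiple of $g$ larger than $\delta$ lies in $\langle J\rangle$;
\item if $\delta\notin\langle J\rangle$, then the numerical semigroup $\frac1g\langle J\rangle$ is a complete intersection.
\end{enumerate}
By (B2), $g$ divides $\delta$. For every $a\in A$, the pair $(\{a\},0)$ is a block. The next lemma combines Delorme's theorem with the classical estimate for Frobenius numbers that goes back to Brauer \cite{Brauer}.

\begin{lemma}\label{lem:merge}
Let $(J_1,m_1)$ and $(J_2,m_2)$ be blocks with $J_1\cap J_2=\emptyset$, and let $b\in\E(S)$ satisfy $o_{J_1}(b)>0$ and $o_{J_2}(b)>0$. Let $m$ be obtained from $m_1+m_2$ by adding $1$ at $b$. Then $(J_1\cup J_2,m)$ is a block.
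\end{lemma}

\begin{proof}
Put $J=J_1\cup J_2$. Condition (B1) is clear. Condition (B2) follows from $o_J\ge o_{J_1}+o_{J_2}$, together with $m_i(b)\le o_{J_i}(b)-1$ for $i=1,2$.

With the obvious notation, $g=\gcd(g_1,g_2)$ and $\delta=\delta_1+\delta_2+b$. Moreover, $b$ is a multiple of $l=\operatorname{lcm}(g_1,g_2)$. Every multiple $n$ of $g$ can be written as $n_1+n_2$ with $g_i\mid n_i$ and $\delta_1<n_1\le\delta_1+l$. If $n>\delta_1+\delta_2+l$, then $n_2>\delta_2$, and so $n\in\langle J\rangle$. This proves (B3).

Suppose that $\delta\notin\langle J\rangle$. The estimate just obtained forces $b=l$. Since $\delta_2+b\in\langle J_2\rangle$, we have $\delta_1\notin\langle J_1\rangle$, and likewise $\delta_2\notin\langle J_2\rangle$. So both semigroups $\frac1{g_i}\langle J_i\rangle$ are complete intersections. As $l\in\langle J_1\rangle\cap\langle J_2\rangle$ and $l\notin A$, the semigroup $\frac1g\langle J\rangle$ is a gluing of them. This proves (B4).
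\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Complete intersections satisfy \eqref{eq:main} throughout $S^*$. Conversely, assume the stated inequality and suppose that $S$ is not a complete intersection.

By Theorem~\ref{thm:count}, we have $e_s<\nc(\nabla_s)-1$ at every $\le_S$-minimal element $s$ where \eqref{eq:main} fails. So \eqref{eq:main} holds at and below every element of $\E(S)$. In particular, $\E(S)\subseteq\Betti(S)$ is finite, and every Betti element below an element of $\E(S)$ belongs to $\E(S)$.

Choose blocks $(J_1,m_1),\ldots,(J_k,m_k)$ such that the $J_i$ partition $A$ and $k$ is as small as possible. By Lemma~\ref{lem:merge}, for each $b\in\E(S)$ there is at most one $i$ with $o_{J_i}(b)>0$. Hence (B2) and \eqref{eq:main} show that $\rho(b)=e_b-\sum_im_i(b)$ is non-negative. The rational function $\HH_S$ has degree $\FF(S)$, so \eqref{eq:H} gives
\begin{equation}\label{eq:F}
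\FF(S)=\sum_{b\in\E(S)}e_b\,b-\sum_{a\in A}a=\sum_{i=1}^k\delta_i+\sum_{b\in\E(S)}\rho(b)\,b.
\end{equation}

\textsc{Claim.} \emph{If $\delta_i\notin S$, then there is $\beta_i\in\E(S)$ with $o_{J_i}(\beta_i)>0$ and $\rho(\beta_i)>0$.}

We drop the index $i$. By (B3) and (B4), the semigroup $\frac1g\langle J\rangle$ is a complete intersection with Frobenius number $\delta/g$, and so it is symmetric. If some $n\in S\cap g\Z$ were outside $\langle J\rangle$, we would get $\delta-n\in\langle J\rangle$ and $\delta\in S$. Thus $S\cap g\Z=\langle J\rangle$. Since $S$ is not a complete intersection, $g>1$. Now \eqref{eq:regular} and (B1) give
\[
\sum_{b\in\E(S)\cap\langle J\rangle}e_b\ge|J|>\sum_{b}m(b).
\]
Let $\beta$ be the least element of $\E(S)\cap\langle J\rangle$ with $m(\beta)<e_\beta$.

A Betti element $b\in\langle J\rangle$ with $b<_S\beta$ lies in $\E(S)$ and has $m(b)=e_b=\nc(\nabla_b)-1>0$. By (B2), all its parts are contained in $J$. Consequently, a move whose degree is a Betti element $<_S\beta$ takes factorizations supported on $J$ to factorizations supported on $J$. Now $\beta$ has a factorization supported on $J$, and by Lemma~\ref{lem:moves}a) the whole $R$-class of this factorization is supported on $J$. So $o_J(\beta)>0$. No other block contains a part of $\beta$, whence $\rho(\beta)=e_\beta-m(\beta)>0$. This proves the claim.

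The elements $\beta_i$ are distinct, and $\delta_i+\beta_i\in\langle J_i\rangle$ by (B3). In \eqref{eq:F}, pair each $\delta_i\notin S$ with one copy of $\beta_i$. This shows that $\FF(S)\in S$, which is absurd.

Finally, if $\E(S)=\UU_1(\E(S))$, then the inequality in the theorem holds by Corollary~\ref{cor:thin}. Forests, and ordered sets with at most three elements, coincide with their $\UU_1$.
\end{proof}

We obtain an extension of the characterizations in \cite[Theorem 1.3]{CGHM}.

\begin{corollary}
The set $\Betti(S)$ is thin if and only if $\E(S)$ is thin. In that case the two sets are equal and $S$ is a complete intersection. In particular, $S$ has exactly two Betti elements if and only if $|\E(S)|=2$.
\end{corollary}

\begin{proof}
If either set is thin, then Corollary~\ref{cor:thin} gives \eqref{eq:main} on all of $S^*$. Now apply Theorem~\ref{thm:ci}.
\end{proof}

\section{Hilbert series and binary factors}\label{sec:binary}

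We begin with the implication from b) to a) in Theorem~\ref{thm:binary}.

\begin{proposition}\label{prop:hilb}
Suppose that $\HH_S$ is the Hilbert series of $B=\C[y_1,\ldots,y_n]/(h_1,\ldots,h_c)$, where the $y_j$ have positive degrees $a_j$ and the $h_i$ form a homogeneous regular sequence of positive degrees $d_i$. Then $S$ is a complete intersection.
\end{proposition}

\begin{proof}
We may assume that $S\ne\N$ and that $n$ is as small as possible. The regular sequences of degrees $d_1,\ldots,d_c$ form a non-empty Zariski open set, and they all give the series $\prod_i(1-x^{d_i})/\prod_j(1-x^{a_j})$. So we may take the $h_i$ to be general. Then no $d_i$ equals an $a_j$, since otherwise $y_j$ could be eliminated. Comparison with \eqref{eq:H} shows that every $d_i$ lies in $S$.

Generality also gives the following.
\begin{itemize}
\item[($\dagger$)] Let $\emptyset\ne J\subseteq\{1,\ldots,n\}$, and suppose that at least $|J|$ of the $d_i$ lie in $\langle a_j:j\in J\rangle$. Then the $h_i$ have no common zero with support exactly $J$.
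\end{itemize}
Indeed, a point with support $J$ imposes at least $|J|$ independent linear conditions on $(h_1,\ldots,h_c)$. These conditions depend only on the orbit of the point under the weighted action of $\C^\times$, and the orbits form a family of dimension $|J|-1$.

The ring $B$ is Cohen--Macaulay of dimension one, so it has a homogeneous non-zero-divisor $\theta$ of positive degree. Each $B_s$ has dimension at most one. Hence a homogeneous element that is not nilpotent has a power proportional to a power of $\theta$, and is a non-zero-divisor. The degrees of such elements therefore form a submonoid $T$ of $S$. Every non-zero $B_s$ is spanned by a monomial, so $T=\langle a_j:j\in J\rangle$, where $J$ indexes the variables that are not nilpotent in $B$. By the Nullstellensatz, the $h_i$ have a common zero $p$ with support exactly $J$.

Let $g=\gcd T$, let $s\in S\cap g\Z$, and let $0\ne z\in B_s$. For large $m$, the element $z\theta^m$ is non-zero and its degree lies in $T$. So it is not nilpotent, and neither is $z$. Thus $T=S\cap g\Z$. If $g>1$, then by \eqref{eq:regular} at least $|J|$ of the $d_i$ lie in $T$, which contradicts ($\dagger$). So $g=1$ and $T=S$. The graded map $B\to\C[x]$, $y_j\mapsto p_jx^{a_j}$, now has image $\C[S]$. It is injective because the Hilbert series agree. Hence $\C[S]$ is a complete intersection.
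\end{proof}

The next lemma shows that the single factor $\Phi_{ab}(x^k)$ can force all of $\PP_{\langle a,b\rangle}(x^k)$ to divide $\PP_S$. Factorizations of this shape appear in \cite{CGM} under the name of polynomially related semigroups. The sign argument in the proof is a discrete form of the one behind the Rad\'o--Kneser--Choquet theorem on harmonic mappings \cite[Chapter 3]{Duren}.

\begin{lemma}\label{lem:split}
Let $k\ge1$, and let $a,b$ be coprime positive integers with $ab>1$. Suppose that $ka,kb\in S$ and that $\Phi_{ab}(x^k)$ divides $\PP_S(x)$. Then $a,b\ge2$, and the numerical semigroup $S'=S+k\N$ satisfies
\[
\PP_S(x)=\PP_{S'}(x)\,\PP_{\langle a,b\rangle}(x^k).
\]
If $S'$ is a complete intersection, then so is $S$.
\end{lemma}

\begin{proof}
Put $T=\langle a,b\rangle$. Let $C$ consist of the least element of $S$ in each residue class modulo $k$. For $c\in C$, let $M_c=\{m\in\N:c+km\in S\}$, and consider the polynomial $P_c(x)=(1-x)\sum_{m\in M_c}x^m$. Then $0\in M_c$, $M_c+T\subseteq M_c$, and
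\[
(1+x+\cdots+x^{k-1})\PP_S(x)=\sum_{c\in C}x^cP_c(x^k).
\]
Separating the exponents according to their residues modulo $k$, we see that $\Phi_{ab}$ divides every $P_c$. In particular $M_c\ne\N$, so $a,b\ge2$.

We show that $M_c=T$. The set $\{(i,j)\in\Z^2:ia+jb\in M_c\}$ is closed upwards and invariant under translation by $(b,-a)$. List its minimal points as $(i_t,j_t)$, $t\in\Z$, with $i_t$ strictly increasing and $j_t$ strictly decreasing. For some $n\ge1$ we have $(i_{t+n},j_{t+n})=(i_t+b,j_t-a)$ for all $t$. The mixed second difference of the indicator function of this staircase is $1$ at the points $(i_t,j_t)$, it is $-1$ at the points $(i_{t+1},j_t)$, and it is $0$ elsewhere. Hence
\begin{equation}\label{eq:stair}
\frac{(1-x^a)(1-x^b)}{1-x}\,P_c(x)=\sum_{t=1}^n\big(x^{i_ta}-x^{i_{t+1}a}\big)x^{j_tb}.
\end{equation}
If $n=1$, then $M_c$ is a translate of $T$ with minimum $0$, so $M_c=T$.

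Suppose that $n\ge2$. Put $u_t=\exp(2\pi\sqrt{-1}\,i_t/b)$ and $w_t=\exp(2\pi\sqrt{-1}\,j_t/a)$. Each of the lists $u_1,\ldots,u_n$ and $w_1,\ldots,w_n$ consists of distinct points going once around the unit circle. For either choice of sign, there is a primitive $ab$th root of unity $\zeta$ with $\zeta^a=\exp(2\pi\sqrt{-1}/b)$ and $\zeta^b=\exp(\pm2\pi\sqrt{-1}/a)$. Evaluating \eqref{eq:stair} at these roots gives
\[
\sum_{t=1}^n(u_t-u_{t+1})w_t=\sum_{t=1}^n(u_t-u_{t+1})\overline{w_t}=0.
\]
We also have $\sum_{t=1}^n(u_t-u_{t+1})=0$. So, for all real affine functions $\lambda,\kappa\colon\C\to\mathbb R$,
\[
\sum_{t=1}^n\big(\lambda(u_t)-\lambda(u_{t+1})\big)\kappa(w_t)=0.
\]
Choose $\lambda$ with distinct values at $u_1,\ldots,u_n$. By convexity, the indices $t$ with $\lambda(u_t)>\lambda(u_{t+1})$ form a non-empty proper cyclic interval modulo $n$. A line separates the corresponding points $w_t$ from the others. So we can choose $\kappa$ positive on the former and negative on the latter. Every term of the sum is then positive, a contradiction.

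Thus $\HH_S(x)=\HH_T(x^k)\sum_{c\in C}x^c$. Since $\sum_{c\in C}x^c=(1-x^k)\HH_{S'}(x)$, the formula for $\PP_S$ follows. It also follows that $\HH_S$ is the Hilbert series of $\big(\C[S']/(x^k)\big)\otimes_\C\C[kT]$. If $S'$ is a complete intersection, then so is this algebra, and Proposition~\ref{prop:hilb} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Clearly a) implies b), and the converse is Proposition~\ref{prop:hilb}. Delorme's theorem and \eqref{eq:glue} show that a) implies c).

Assume c). We argue by induction on the number of factors, the empty product corresponding to $S=\N$. Let $\chi$ be the indicator function of the set of gaps. The factor $\PP_{\langle a,b\rangle}(x^k)$ contributes
\[
\chi(k)-\chi(ka)-\chi(kb)+\chi(kab)
\]
to the sum of the exponents over the gaps. This sum is $1$ by \eqref{eq:H}, so some factor makes a positive contribution. If $kab$ is a gap, then so are all its divisors, and the contribution is zero. For our factor we thus have $\chi(kab)=0$, and then $\chi(ka)=\chi(kb)=0$. Since $\Phi_{ab}$ divides $\PP_{\langle a,b\rangle}$, Lemma~\ref{lem:split} applies, and $\PP_{S'}$ is the product of the remaining factors. By induction $S'$ is a complete intersection, and hence so is $S$.
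\end{proof}

\section{Consequences for cyclotomic numerical semigroups and open questions}\label{sec:app}

\subsection{Few primes or few factors}

Let $\PP_S=\Phi_{d_1}\cdots\Phi_{d_\ell}$. Since $\PP_S(1)=1$, each $d_i$ has at least two prime divisors. Extending the M\"obius function by zero to non-integers, we have $e_j=\sum_i\mu(d_i/j)$. Recall that $\Phi_d(x)=\Phi_n(x^k)$, where $n$ is the product of the primes dividing $d$ and $k=d/n$.

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
In case a), every factor has the form $\Phi_{pq}(x^k)=\PP_{\langle p,q\rangle}(x^k)$ with $p,q$ distinct primes, and Theorem~\ref{thm:binary} applies.

For b), recall that cyclotomic semigroups of polynomial length at most two are complete intersections \cite{BHM}. Suppose that $\ell(S)=3$ and that $S$ is not a complete intersection. Lemma~\ref{lem:split} would produce a cyclotomic semigroup of smaller length, so it cannot apply. That is:
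\begin{itemize}
\item[($*$)] If $a,b$ are coprime, $ab>1$ and $\Phi_{ab}(x^k)\mid\PP_S$, then $ka\notin S$ or $kb\notin S$.
\end{itemize}
Call $j$ a \emph{vertex} of $d$ if $\mu(d/j)\neq0$. With $d=kn$ as above, the vertices are the numbers $ku$ with $u\mid n$, and they are closed under $\gcd$ and $\operatorname{lcm}$. An integer $j>1$ that is a vertex of an odd number of the $d_i$ has $e_j\ne0$, and so lies in $S$. We need one more observation.
\begin{itemize}
\item[($**$)] Suppose that two of the indices are $d=kn$ and $dm$, where $m>1$ is squarefree and coprime to $d$. Then the third index is divisible by $kp$ for some prime $p\mid n$.
\end{itemize}
Otherwise, the numbers $kuv$ with $1<u\mid n$ and $1<v\mid m$ are vertices of $dm$ only, and so lie in $S$. If $m$ is composite, take primes $p\mid n$ and $q\mid m$. Then $kpq$ and $k(n/p)(m/q)$ violate ($*$) for $\Phi_{dm}$. If $m$ is prime, then $\Phi_d\Phi_{dm}=\Phi_n(x^{km})$, and $kmp$ and $km(n/p)$ violate ($*$).By \eqref{eq:H}, one of the indices, say $d=d_1=kn$, satisfies $\sum_{j\in\N\setminus S}\mu(d/j)>0$. Suppose that $kp\in S$ for a prime $p\mid n$. By ($*$), the vertices of $d$ that are gaps are then exactly the $ku$ with $u\mid n/p$, and the sum is zero. So $k$ and all the $kp$ are gaps. The sum being positive, $n$ has at least three prime divisors.

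\textsc{Case 1:} $k=1$ and $\mu(d)=-1$. From $e_1=1$ we get $\mu(d_2)=\mu(d_3)=1$. Each prime divisor of $d$ is a gap, so it divides exactly one of $d_2,d_3$. One of these, say $d_2$, is thus divisible by an even number of the primes of $d$. Any other prime $q\mid d_2$ has $e_q<0$ and lies in $S$. By ($*$) there is at most one such $q$, and since $\mu(d_2)=1$ there is none. So $d_2$ is a proper divisor of $d$ and is coprime to $d_3$, contradicting ($**$).

\textsc{Case 2:} $k=1$ and $\mu(d)=1$. Now $\mu(d_2)+\mu(d_3)=0$, and each of the at least four primes dividing $d$ is a vertex of $d_2$ or $d_3$. An index that is not squarefree has at most one prime vertex, so we may assume that $\mu(d_2)=-1$ and $\mu(d_3)=1$. For a prime $p\mid d$, the equation $e_p=0$ forces $p\mid d_2$ and $p\nmid d_3$. So $d$ is a proper divisor of $d_2$ and is coprime to $d_3$, contradicting ($**$).

\textsc{Case 3:} $k>1$. Since $e_1=1$, exactly one of $d_2,d_3$ is squarefree. Each of the gaps $k$ and $kp$ is a vertex of exactly one of them. Say that $k$ is a vertex of $d_2$. Taking greatest common divisors shows that at most one $kp$ is a vertex of $d_3$.

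If there is none, then $d$ is a vertex of $d_2$, so $d_2=dm$ with $nm$ squarefree. From $e_k=0$ we get $m>1$. The squarefree index is $d_3$, and $k\nmid d_3$. This contradicts ($**$).

If $kq$ is a vertex of $d_3$ for a prime $q\mid n$, then $d_3$ is not squarefree, because $k$ is not one of its vertices. So $d_2$ is squarefree. Let $p\ne q$ be a prime dividing $n$. Then $kp\mid d_2$, so $p\nmid k$, and $p$ is not a vertex of $d$. Nor is $p$ a vertex of $d_3$, since otherwise $\gcd(p,kq)=1$ would be one. Hence $p\in S$. There are at least two such primes, and both divide $d_2$. This contradicts ($*$).
\end{proof}

\subsection{Zeros and signs of the exponent sequence}

Question 7.9 of \cite{CGHM} asks for a condition weaker than finite support that forces $S$ to be cyclotomic. The presence of infinitely many zeros is suggested there as a candidate. This candidate fails, but long runs of zeros or a sign condition suffice.

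\begin{proposition}
Suppose that $S$ is not cyclotomic. Then $(e_j)$ has infinitely many positive and infinitely many negative terms, and for every large $m$ at least one of $e_m,\ldots,e_{m+\FF(S)}$ is non-zero. On the other hand, there are non-cyclotomic semigroups for which the lower density of $\{j:e_j=0\}$ is arbitrarily close to $1$.
\end{proposition}

\begin{proof}
Let $\sigma_m$ be the $m$th power sum of the reciprocal roots of $\PP_S$. Then $\sum_{m\ge1}\sigma_mx^m=-x\PP_S'/\PP_S$ and $\sigma_m=\sum_{j\mid m}je_j$. By Kronecker's theorem, the largest modulus $R$ of a reciprocal root exceeds $1$.

If only finitely many $e_j$ were negative, or only finitely many positive, then $(\sigma_m)$ would be bounded on one side. Apply Pringsheim's theorem to $\sum_m(K\pm\sigma_m)x^m$, with a suitable sign and a large constant $K$. It follows that $\PP_S(1/R)=0$. But $\PP_S=(1-x)\HH_S$ is positive on $(0,1)$.

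There are at most $\FF(S)+1$ distinct reciprocal roots. Inverting their Vandermonde matrix gives $\max_{0\le i\le\FF(S)}|\sigma_{m+i}|\ge cR^m$, with $c>0$ independent of $m$. M\"obius inversion gives $me_m=\sigma_m+O(mR^{m/2})$, and the second assertion follows.

Finally, for odd $k\ge3$ consider the gluing $k\langle3,5,7\rangle+8\N$. The polynomial $\PP_{\langle3,5,7\rangle}=x^5-x^4+x^3-x+1$ has a root in $(-1,0)$. By \eqref{eq:glue}, the gluing is not cyclotomic, and $e_j=0$ whenever $j>8$ and $k\nmid j$.
\end{proof}

\subsection{Open questions}

A counterexample to Conjecture~\ref{con} must have $\mathrm e(S)\ge5$ by \cite{Nied,Xing}. By the results above, it must also have $|\E(S)|\ge4$ and $\ell(S)\ge4$, and one of its cyclotomic factors must have an index with at least three prime divisors. Two further cases suggest themselves.

\begin{question}
Is $S$ a complete intersection whenever $e_s\ge0$ for all $s\in S^*$?
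\end{question}

The proof of Theorem~\ref{thm:ci} does not cover this, because a Betti element can have exponent zero, as $34$ does in $\langle6,10,14,17\rangle$.

\begin{question}
Does Theorem~\ref{thm:cases}a) remain true with three prime divisors in place of two?
\end{question}

\begin{thebibliography}{99}

\bibitem{BD} A. Borz\`i and A. D'Al\`i, \emph{Graded algebras with cyclotomic Hilbert series}, J. Pure Appl. Algebra 225 (2021); arXiv:2005.09708.

\bibitem{BHM} A. Borz\`i, A. Herrera-Poyatos and P. Moree, \emph{Cyclotomic numerical semigroup polynomials with at most two irreducible factors}, Semigroup Forum 103 (2021), 812--828.

\bibitem{Brauer} A. Brauer, \emph{On a problem of partitions}, Amer. J. Math. 64 (1942), 299--312.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{CGHM} A. Ciolan, P. A. Garc\'ia-S\'anchez, A. Herrera-Poyatos and P. Moree, \emph{Cyclotomic exponent sequences of numerical semigroups}, Discrete Math. 345 (2022), 112820. Numbering as in arXiv:2101.08826.

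\bibitem{CGM} E.-A. Ciolan, P. A. Garc\'ia-S\'anchez and P. Moree, \emph{Cyclotomic numerical semigroups}, SIAM J. Discrete Math. 30 (2016), 650--668.

\bibitem{Delorme} C. Delorme, \emph{Sous-mono\"ides d'intersection compl\`ete de $\N$}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976), 145--154.

\bibitem{Duren} P. Duren, \emph{Harmonic Mappings in the Plane}, Cambridge University Press, 2004.

\bibitem{GH} P. A. Garc\'ia-S\'anchez and A. Herrera-Poyatos, \emph{Isolated factorizations and their applications in simplicial affine semigroups}, J. Algebra Appl. 19 (2020).

\bibitem{Herzog} J. Herzog, \emph{Generators and relations of abelian semigroups and semigroup rings}, Manuscripta Math. 3 (1970), 175--193.

\bibitem{Nied} N. Niederdrenk, \emph{Cyclotomic numerical semigroups of embedding dimension four are complete intersections}, arXiv:2612.07434 (2026).

\bibitem{PST} M. Pizzato, T. Sano and L. Tasin, \emph{Effective non-vanishing for Fano weighted complete intersections}, Algebra Number Theory 11 (2017), 2369--2395.

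\bibitem{RG} J. C. Rosales and P. A. Garc\'ia-S\'anchez, \emph{Numerical Semigroups}, Developments in Mathematics 20, Springer, 2009.

\bibitem{Stanley} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\bibitem{Xing} Y. Xing, \emph{Cyclotomic numerical semigroups with four minimal generators}, arXiv:2611.41226 (2026).

\end{thebibliography}

\end{document}
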